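\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\uVect}{\underline{\mathsf{Vect}}}
\newcommand{\uRep}{\underline{\mathsf{Rep}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
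\newtheorem{ex}[thm]{Example}

\title[Derived foliations with isotropy]{Derived foliations with isotropy:
the singular Frobenius theorem and the Riemann-Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a singular Frobenius theorem for quasi-smooth derived foliations that are
not assumed to be rigid. If such a foliation is smooth outside a subset of
codimension three, it is locally the pull-back of a holomorphic Lie algebroid.
This fails in codimension two. In codimension four the derived structure exists
and is unique as soon as the cotangent sheaf has projective dimension at most one.
We obtain a form of Malgrange's theorem for foliations that need not have any first
integral. We then prove a local Riemann-Hilbert correspondence for all vector bundle
crystals, with no nilpotence condition, and a stability theorem for pull-back
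foliations of any codimension on projective space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To\"en and Vezzosi \cite{tv} introduced derived foliations as a tool for the study
of singular foliations. A derived foliation $\F$ on a complex manifold $X$ has a
cotangent complex $\LL_\F$ and an anchor $\Omega^1_X\to\LL_\F$. It is
\emph{quasi-smooth} if $\LL_\F$ has amplitude $[-1,0]$, and \emph{rigid} if the
anchor is surjective on $H^0$. Its \emph{singular locus} $\Sing(\F)$ is the set
where $\LL_\F$ is not a vector bundle in degree $0$. Using a theorem of Malgrange,
they show that a quasi-smooth rigid derived foliation, singular in codimension at
least two, is locally given by the fibres of a holomorphic map. Their
Riemann-Hilbert correspondence then covers all vector bundle crystals. Without
rigidity they have no convergence theorem, and the correspondence covers only the
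nilpotent crystals.

Rigidity is a strong restriction, because it forces a complete system of formal
first integrals at every point. It excludes the usual singularities of vector
fields, of logarithmic forms and of group actions, whose leaf spaces are Artin
stacks with positive dimensional isotropy. The class of all quasi-smooth derived
foliations is much larger. It contains every holomorphic Lie algebroid $\A$ on a
manifold $Y$, however degenerate its anchor, and every pull-back $f^*\A$ by a
holomorphic map $f:X\to Y$. The singular locus of $f^*\A$ is the set where $f$ is
not transverse to the orbits of $\A$. Our first result says that, when the singular
locus has codimension at least three, there are locally no other examples.

\begin{ithm}[Theorem \ref{tfrob} and Proposition \ref{pcounter}]\label{tA}
Let $\F$ be a quasi-smooth derived foliation on a complex manifold $X$.
\begin{enumerate}
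\item If $\Sing(\F)$ has codimension at least $3$, then near each point of $X$ there
are a holomorphic map $f$ to a manifold $Y$, a holomorphic Lie algebroid $\A$ on
$Y$, and an equivalence $\F\simeq f^*\A$.
\item This is false in codimension $2$, even for algebraic derived foliations on
the affine plane.
\end{enumerate}
\end{ithm}

So isotropy raises the codimension needed for convergence by exactly one. The same
shift occurs for the existence of derived structures. Malgrange's condition for a
Pfaffian system to be integrable, with no formal hypothesis, is codimension three.
Here it is codimension four.

\begin{ithm}[Theorem \ref{texist} and Example \ref{ex3}]\label{tB}
Let $S\subset X$ be a closed analytic subset of codimension at least $4$. A Lie
algebroid on $X-S$ extends to a quasi-smooth derived foliation on $X$ if and only if
its dual extends to a coherent sheaf of projective dimension at most one. The
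extension is unique up to a contractible space of choices. In codimension $3$
uniqueness holds and existence fails.
\end{ithm}

Together these give a statement with no derived geometry in it (Corollary
\ref{cclass}). \emph{If the cotangent sheaf of a singular foliation has projective
dimension at most one, and is locally free outside codimension four, then the
foliation is locally the pull-back of a foliation with free tangent sheaf.} The
foliation itself may be singular in codimension two, and need not have any first
integral.

Next we describe the crystals. Let $\uRep(\A)$ be the stack on $Y$ of holomorphic
vector bundles with a flat $\A$-connection, and $\uVect(\F)$ the stack on $X$ of
vector bundle crystals along $\F$.

\begin{ithm}[Theorem \ref{trh}]\label{tC}
If $\F=f^*\A$ is singular in codimension at least $2$, then pull-back is an
equivalence of stacks
$$f^{-1}\uRep(\A)\simeq\uVect(\F).$$
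\end{ithm}

For $\A=0$ the left hand side consists of the locally free $f^{-1}\OO_Y$-modules,
which are the relative local systems. By Theorem \ref{tA}, the correspondence
applies near each point to every quasi-smooth derived foliation that is singular in
codimension at least three.

Finally, the graded version of Theorem \ref{tB} has a global consequence (Theorem
\ref{tstab}). Under two codimension conditions, being the pull-back of a foliation
with split tangent sheaf on a given weighted projective space is an open property of
foliations on $\PP^n$, in every codimension.

These results have limits. We treat vector bundle crystals and not arbitrary perfect
ones, and we construct $(Y,\A)$ only locally. Our two counterexamples have isotropy
at the generic point, and we do not know whether the bounds are sharp for saturated
subsheaves of $T_X$.

\medskip
\textbf{Plan of the paper.} Section 1 presents a quasi-smooth derived foliation by a
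Lie algebroid on a formal thickening of $X$, and studies the Koszul complexes that
control this presentation. Section 2 proves Theorem \ref{tB}. Section 3 proves
Theorem \ref{tA}. Its main point is Lemma \ref{ldiv}, which solves the Koszul
equation in weight $k$ with a gain of $1/k$, on a polydisc independent of $k$.
Section 4 contains the Riemann-Hilbert correspondence, and Section 5 the application
to projective space.

\medskip
\textbf{Related works.} The plan of constructing a convergent Godbillon-Vey sequence
by division and majorants is due to Malgrange \cite{mal1,mal2}. The relation between
such sequences and rigid derived foliations is explained in \cite{tvbook}. A formal
structure theorem without rigidity is indicated in \cite[Rmk. 1.5.3]{tv}, and formal
integration is carried out in great generality in \cite{tvbook,bmn}. Section 1 is an
explicit form of this formal theory, and Lemma \ref{lkoszul} is a variant of the de
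Rham-Saito lemma \cite{sa}. Unfoldings of derived foliations are studied in
\cite{co}. Stability of pull-backs is known in several cases \cite{cle,cl,gmqv}, and
stability of split tangent sheaves is proved in \cite{cp}.

\medskip
\textbf{Conventions and notations.} We work over $\C$. Derived foliations are
analytic unless stated otherwise, and numbered references to \cite{tv} are to the
version of May 2020. Lie algebroids are locally free of finite rank. Exterior powers
of coherent sheaves are underived, and brackets are graded commutators.

\section{Models of quasi-smooth derived foliations}

\subsection{Reminders}

Realization identifies non-negatively graded mixed cdga's with complete filtered
cdga's \cite[Ch. 1]{tvbook}, and we use the filtered language. A derived foliation
$\F$ is then a sheaf $\DR(\F)$ of complete filtered cdga's under the holomorphic de
Rham algebra $\Omega^\bullet_X$, such that
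$$\gr\DR(\F)\simeq\Sym_{\OO_X}(\LL_\F[-1])$$
for a connective perfect complex $\LL_\F$. The index of the filtration is called the
\emph{weight}. Pull-back along $f:X\to Y$ is base change along
$f^{-1}\Omega_Y^\bullet\to\Omega_X^\bullet$. Smooth derived foliations, those for
which $\LL_\F$ is a vector bundle, are the same as Lie algebroids. A vector bundle
crystal is a complete filtered $\DR(\F)$-module whose associated graded is freely
generated by a vector bundle in weight $0$ and degree $0$.

\subsection{Models}

Let $t_1,\dots,t_m$ be variables of degree $0$ and $\xi_1,\dots,\xi_e$ variables of
degree $1$, all of weight $1$. Give $\Omega^p_X$ the weight $p$, and put
$$B=\Omega_X^\bullet[[t_1,\dots,t_m]][\xi_1,\dots,\xi_e].$$
Write $P=\bigoplus\OO_Xt_j$ and $E=\Omega^1_X\oplus\bigoplus\OO_X\xi_l$. The part of
$B$ of weight $k$ and degree $i$ is
$$K_k^i=\Sym^{k-i}P\otimes\wedge^iE,\qquad 0\le i\le k.$$
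All derivations of $B$ are continuous. A derivation is called \emph{linear} if it
vanishes on $\Omega_X^\bullet$.

\begin{df}
A \emph{model} is a derivation $Q$ of $B$ of degree one that extends the de Rham
differential and satisfies $Q^2=0$. It is \emph{convergent} at $x\in X$ if the
coefficients of the $Q(t_j)$ and $Q(\xi_l)$ are holomorphic near $(x,0)$ in
$X\times\C^m$.
\end{df}

We write $Q=\delta+Q_1+Q_2+\cdots$, where $Q_k$ raises the weight by $k$. Then
$$\delta=\sum_j\alpha_j\,\partial/\partial t_j,\qquad\alpha_j\in E,$$
and $Q_k$ is linear for $k\geq2$. A model defines a quasi-smooth derived foliation
with cotangent complex $\alpha:P\to E$. Its singular locus $S$ is the zero set of the
ideal $I$ of $m\times m$ minors of $\alpha$. Let $L$ be the cokernel of $\alpha$. The
quotient of $B$ by the ideal generated by the $t_j$ and $Q(t_j)$ is
$\wedge^\bullet L$. It inherits a differential $d$, which outside $S$ is that of the
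underlying Lie algebroid.

\begin{prop}\label{pmodel}
Every quasi-smooth derived foliation is locally given by a model $(B,Q)$. Every
vector bundle crystal on it is locally of the form $(B^r,Q+\theta)$, with
$\theta\in B^1\otimes\mathfrak{gl}_r$ and $Q\theta+\theta^2=0$.
\end{prop}

\begin{proof}
The cofibre of the anchor has amplitude $[-1,0]$. So on a small polydisc $U$ we can
write $\LL_\F\simeq(P\to E)$ in such a way that the anchor is the inclusion
$\Omega^1_X\subset E$. Choose a representative $A$ of $\DR(\F)$ for which the sections
of each $\gr^kA$ over $U$ compute its hypercohomology. We get a morphism
$\phi_0:(\gr B,\delta)\to\gr A$ under $\gr\Omega^\bullet_X$. It is a
quasi-isomorphism of sheaves, and on sections over $U$ by Cartan's Theorem B. Since
$\gr B$ is semi-free over $\gr\Omega_X^\bullet$, composition with $\phi_0$ is a
quasi-isomorphism from linear derivations of $\gr B$ to linear $\phi_0$-derivations
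$\gr B\to\gr A$.

Lift $\phi_0$ to an algebra map $\phi:B\to A$ under $\Omega^\bullet_X$, and $\delta$
to a derivation $Q$ extending $d$. Suppose that $Q^2$ and $\eta=d_A\phi-\phi Q$ both
raise the weight by at least $k$. This holds for $k=1$. We have
$$d_A\eta+\eta Q=-\phi Q^2 .$$
The weight $k$ part of $Q^2$ is a linear cocycle, and by this identity it becomes a
boundary after composition with $\phi_0$. It is therefore a boundary, and we remove
it by changing $Q$ in weight $k$. The weight $k$ part of $\eta$ is now a cocycle, so
it equals $\phi_0q+d_A\psi-\psi\delta$ with $q$ a cocycle. Replace $Q$ by $Q+q$, and
$\phi$ by $\phi-\psi$ on the generators. Both errors now raise the weight by at least
$k+1$. In the limit we get a model and a filtered quasi-isomorphism $B\to A$.

For a crystal $M$, run the same induction on a pair $(\theta,\phi:B^r\to M)$, with
module maps in place of linear derivations.
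\end{proof}

The complex of morphisms between two crystals of this form is the complex of
matrices over $B$, as one checks on associated graded objects. It lies in
non-negative degrees, so a morphism is just a horizontal matrix over $B^0$.

\subsection{Convergent models and pull-backs}

A convergent model is the Chevalley-Eilenberg differential of a Lie algebroid $\B$ on
a neighbourhood $Z$ of $(x,0)$ in $X\times\C^m$. Let $i$ be the zero section.

\begin{lem}\label{lpull}
The derived foliation defined by a convergent model is $i^*\B$.
\end{lem}

\begin{proof}
Let $\Omega'=\Omega_X^\bullet[[t]][dt]$, with $t$ and $dt$ of weight one. Setting
$t=dt=0$ gives a filtered quasi-isomorphism $\Omega'\to\Omega_X^\bullet$, both under
$\Omega_X^\bullet$ and under $i^{-1}\Omega_Z^\bullet$. The map $\Omega'\to B$ sending
$dt$ to $Q(t)$ and the Taylor expansion $i^{-1}\DR(\B)\to B$ agree on
$i^{-1}\Omega_Z^\bullet$. They induce a morphism $\DR(i^*\B)\to B$. It is an
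equivalence in weight one, where both sides give the complex $P\to E$, hence in all
weights.
\end{proof}

Conversely, let $f:X\to Y$ be holomorphic and let $\A$ be a Lie algebroid on $Y$.
Choose local coordinates $y_j$ on $Y$ and a frame $\xi_l$ of $\A^\vee$, and put
$t_j=y_j-f_j$. The product algebroid $T_X\times\A$ is then a convergent model, and $i$
is the graph of $f$. So this model defines $f^*\A$. All convergent models arise in
this way, by the splitting theorem for Lie algebroids \cite{du,fe}. We recall the
proof, because we need a graded version.

\begin{lem}\label{lsplit}
For a convergent model, the germ $(Z,\B)$ is isomorphic over $X$ to
$(X\times Y,T_X\times\A)$, where $\A$ is a Lie algebroid of rank $e$ on
$Y=(\C^m,0)$. Suppose that $X$ is a vector space and that $Q$ preserves a grading in
which the coordinates $x_a$, $t_j$ and $\xi_l$ are homogeneous, with $x_a$ and $t_j$
of positive degree. Then $Q$, $\A$ and the isomorphism are polynomial and homogeneous.
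\end{lem}

\begin{proof}
On the algebra $\wedge^\bullet\B^\vee$ consider $\iota=\partial/\partial(dx_1)$ and
$D=[Q,\iota]$. The derivation $D$ commutes with $Q$ and with $\iota$. It sends $x_1$
to $1$ and kills the other $x_a$. By the existence theorem for ordinary differential
equations, the dg-subalgebra $\ker\iota\cap\ker D$ maps isomorphically onto the
quotient by $(x_1,dx_1)$. This splits off a factor $T_\C$, and we repeat with
$x_2,x_3,\dots$ In the graded case each homogeneous piece is finite dimensional and
the degrees are bounded below. Hence $D$, which lowers the degree, is locally
nilpotent, and its flow is polynomial.
\end{proof}

\subsection{The Koszul complexes}

Assume that $S$ has codimension at least $c$. The next three statements hold with
coefficients in $\OO(U)$ for a polydisc $U$, in $\OO_{X,x}$, in its completion
$\widehat\OO$, or in a polynomial ring.

\begin{lem}\label{lkoszul}
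We have $H^i(K_k,\delta)=0$ for $i<\min(c,k)$. The module $H^k(K_k,\delta)=\wedge^kL$
is torsion free if $k<c$, and reflexive if $k<c-1$.
\end{lem}

\begin{proof}
By Theorem B of Cartan it is enough to treat the Noetherian rings. Outside $S$ the map
$\alpha$ is locally split, and $K_k\simeq\wedge^kL[-k]$. The terms of $K_k$ are free
and lie in non-negative degrees, so $R\Gamma_I(K_k)$ lies in degrees $\ge c$. If the
first non-zero cohomology of $K_k$ occurs in a degree $i<k$, it is $I$-torsion and
equals $H^iR\Gamma_I(K_k)$. Hence $i\ge c$. For $k<c$ we conclude that
$K_k\simeq\wedge^kL[-k]$, so that $\wedge^kL$ has $I$-depth at least $c-k$.
\end{proof}

\begin{lem}\label{lder}
Let $q$ be a linear derivation of degree $j$ and weight $k$, with $[\delta,q]=0$ and
$1\le j\le\min(k,c-2)$. If $j=k$, assume that the $q(\xi_l)$ vanish in
$\wedge^{k+1}L$ outside $S$. Then $q=[\delta,\psi]$ for a linear derivation $\psi$ of
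weight $k$.
\end{lem}

\begin{proof}
As $\delta\xi_l=0$, the $q(\xi_l)\in K_{k+1}^{j+1}$ are cocycles. They are boundaries
by Lemma \ref{lkoszul}. After subtracting some $[\delta,\psi]$ we may therefore assume
that $q$ kills $E$. The $q(t_a)\in K^j_{k+1}$ are then cocycles, hence boundaries.
Their primitives define the required derivation, with value $0$ on $E$.
\end{proof}

\begin{cor}\label{cconj}
Assume $c\ge3$. Let $Q$ be a model, and let $q$ be as in Lemma \ref{lder} with $j=1$.
Then $Q$ is conjugate under $\Omega_X^\bullet$ to a model that agrees with $Q+q$ in
weights $\le k$. Two models with the same $\delta$ and the same $Q_1$ are conjugate.
\end{cor}

\begin{proof}
Take $e^{-\psi}Qe^{\psi}$. If two models agree in weights $<k$, their difference in
weight $k$ is linear and commutes with $\delta$. The second assertion follows by
induction on $k\geq2$, since the product of the successive automorphisms converges for
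the weight filtration.
\end{proof}

\section{Derived enhancements}

In this section $S\subset X$ is a closed analytic subset of codimension at least $c$.

\subsection{Uniqueness}

\begin{prop}\label{puniq}
If $c\ge3$, restriction to $X-S$ is fully faithful on the $\infty$-category of
quasi-smooth derived foliations on $X$.
\end{prop}

\begin{proof}
Let $A=\DR(\G)$ and $A'=\DR(\F)$. The space of maps $A\to A'$ under
$\Omega^\bullet_X$ is the limit of the spaces of maps $A\to A'/F^kA'$. For $k=1$ this
space is contractible. The map $A'/F^{k+1}\to A'/F^k$ is a square-zero extension by the
$\OO_X$-module $\gr^kA'$. Let $C$ be the cofibre of the anchor of $\G$. After base
change to $\OO_X$, the cotangent complex of $A$ over $\Omega_X^\bullet$ is $C[-1]$,
placed in weight one. Put
$$D_k=R\mathcal{H}om_{\OO_X}(C[-1],\gr^kA').$$
The obstruction to lifting a map lies in $H^1(X,D_k)$. When it vanishes, the lifts form
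a torsor under a space with homotopy groups $H^{-i}(X,D_k)$.

Locally $D_k$ is a complex of vector bundles in degrees $\ge-1$. Its cohomology with
supports in $S$ therefore vanishes in degrees $\le c-2$. So restriction to $X-S$ is
bijective on $H^i(D_k)$ for $i\le0$ and injective for $i=1$. By induction, restriction
is an equivalence at each stage of the tower, and hence in the limit.
\end{proof}

\subsection{Existence}

\begin{thm}\label{texist}
If $c\ge4$, restriction is an equivalence between the following two categories:
\begin{enumerate}
\item quasi-smooth derived foliations on $X$ that are smooth outside $S$;
\item Lie algebroids on $X-S$ whose dual extends to a coherent sheaf $L$ on $X$ of
projective dimension at most one.
\end{enumerate}
\end{thm}

\begin{proof}
The functor takes values in (2) by Lemma \ref{lkoszul}. It is fully faithful over every
open set, and derived foliations glue. So it suffices to prove that it is locally
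essentially surjective.

The sheaves $L$ and $\wedge^2L$ are reflexive by Lemma \ref{lkoszul}. In particular the
anchor extends to a map $\Omega^1_X\to L$. On a small polydisc, complete it to a
surjection $E\to L$. The kernel $P$ is free, and this defines $\delta$.

The section $d\xi_l$ of $\wedge^2L$ extends across $S$. Let $Q_1(\xi_l)\in\wedge^2E$ be
a lift of it, and let $Q_1=d$ on $\Omega_X^\bullet$. Then $Q_1(\alpha_j)$ vanishes in
$\wedge^2L$ outside $S$, hence everywhere. So we can choose $Q_1(t_j)\in K^1_2$ with
$\delta Q_1(t_j)=-Q_1(\alpha_j)$. We now have $[\delta,Q_1]=0$.

Suppose that $Q=\delta+Q_1+\dots+Q_{k-1}$, with $k\ge2$, and that $Q^2$ raises the
weight by at least $k$. The weight $k$ part $q$ of $Q^2$ is a linear derivation of
degree two, and $[Q,Q^2]=0$ gives $[\delta,q]=0$. If $k=2$, the image of $q(\xi_l)$ in
$\wedge^3L$ is $d^2\xi_l$, which vanishes outside $S$. By Lemma \ref{lder} there is a
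linear $Q_k$ with $[\delta,Q_k]=-q$. The sum of all the $Q_k$ and $\delta$ is a model
extending the given Lie algebroid.
\end{proof}

\begin{ex}\label{ex3}
Existence fails for $c=3$. On $\C^3$ let $h=x^2+y^2+z^2$ and
$L=\Omega^1/\OO\,dh\oplus\OO\xi$. Set $d\xi=x\,dy\wedge dz$. The leaves of $h$ are
surfaces, so $d^2=0$ outside the origin and we have a Lie algebroid there. By Lemma
\ref{lkoszul}, a quasi-smooth extension would have cotangent complex $L$, and the
formula for $d\xi$ would hold in the torsion free sheaf $\wedge^2L$. This is impossible,
because $d^2\xi=dx\wedge dy\wedge dz$ is not zero in the direct summand
$\Omega^3/dh\wedge\Omega^2=\C$ of $\wedge^3L$.
\end{ex}

\section{The analytic theory}

\subsection{A uniform division lemma}

We work at a point $x\in X$, with coordinates $x_1,\dots,x_n$ centred there. Given a
polyradius $\rho$ and $s\in[\frac12,1]$, put
$$\Big\|\sum a_\nu x^\nu\Big\|_s=\sum|a_\nu|(s\rho)^\nu .$$
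The norm of an element of $K_k$, or of a tuple of such elements, is the sum of the
norms of its coefficients in the monomial basis in $t$, $dx$, $\xi$. These norms are
submultiplicative, and $\partial/\partial t_j$ has norm at most $k$ on $K_k$. In this
section $K_k$ has coefficients holomorphic on the open polydisc of radius $\rho$.
Constants are independent of $k$ and $s$.

\begin{lem}\label{ldiv}
Suppose that $S$ has codimension at least $c$. In suitable coordinates there are
arbitrarily small $\rho$ with the following property. There are a constant $C$ and
$\C$-linear maps $\lambda:K^i_k\to K_k^{i-1}$, for $1\le i\le c$ and $k>i$, such that
$$\|\lambda u\|_s\le\frac Ck\,\|u\|_s\qquad(\tfrac12\le s<1),$$
and $\delta\lambda u=u$ whenever $u$ is a boundary with coefficients in $\widehat\OO$.
\end{lem}

\begin{proof}
\emph{Step 1: homotopies.} Let $p\in I$. By Cramer's rule there are
$v_1,\dots,v_m\in E^\vee$ such that the matrix $(\alpha_a(v_b))$ is $p$ times the
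identity. Put
$$h=\sum_jt_j\,\iota_{v_j},\qquad\Pi=\sum_j\alpha_j\wedge\iota_{v_j}.$$
On $K_k^i$, with $\ell=k-i$, we have $N:=\delta h+h\delta=\ell p+\Pi$. Where $p\ne0$,
the operator $\Pi/p$ is a sum of $m$ commuting idempotents. Hence, for $\ell\ge1$,
$$p^{m+1}N^{-1}=\sum_{a=0}^m\frac1{\ell+a}
\prod_{\substack{0\le b\le m\\ b\ne a}}\frac{\Pi-bp}{a-b}.$$
The right hand side is holomorphic and has norm $O(1/\ell)$. The left hand side commutes
with $\delta$. So $H=h\circ p^{m+1}N^{-1}$ is an $\OO$-linear operator of norm $O(1/k)$
on $K^i_k$, for $i\le c$ and $i<k$, and
\begin{equation}\label{ehom}
\delta H+H\delta=p^{m+1}\quad\text{on }K_k^{i-1}.
\end{equation}
If $x\notin S$, take $p=1$ and $\lambda=H$. We assume from now on that $x\in S$.

\emph{Step 2: division.} In general linear coordinates, $\OO_{X,x}/I$ is finite over
$\C\{x_{c+1},\dots,x_n\}$. So for each $a\le c$ the ideal $I$ contains a Weierstrass
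polynomial $p_a$ in $x_a$ with coefficients in that ring. Put $g_a=p_a^{m+1}$, let $d_a$
be its degree, and let $H_a$ be the operator of Step 1 for $p_a$. The $g_a$ form a
regular sequence. Let $J_j\subset\widehat\OO$ be the ideal generated by
$g_1,\dots,g_j$.

Take $\rho_{c+1},\dots,\rho_n$ small compared with $\rho_1,\dots,\rho_c$, so that
$\|g_a-x_a^{d_a}\|_s\le\frac12(s\rho_a)^{d_a}$ for all $s$. Weierstrass division by
$g_a$ is then bounded uniformly in $s$, being given by a geometric series of operators
of norm at most $\frac12$. Dividing successively by $g_1,\dots,g_j$ gives
$$u=g_1\mu_1(u)+\dots+g_j\mu_j(u)+r_j(u),$$
where the $\mu_a$ are uniformly bounded linear maps, and $r_j(u)$ has degree less than
$d_a$ in $x_a$ for each $a\le j$. By uniqueness of formal division, $r_j(u)=0$ if
$u\in J_j$. We apply the $\mu_a$ to elements of $K_k$ coefficient by coefficient.

\emph{Step 3: induction.} For $i+j\le c$ we construct maps
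$\lambda^{i,j}:K_k^i\to K^{i-1}_k$ of norm $O(1/k)$, such that
$\delta\lambda^{i,j}u\equiv u$ modulo $J_j$ whenever $u$ is a formal boundary modulo
$J_j$. Put $\lambda^{0,j}=0$, and for $i\geq1$ put
$$\lambda^{i,j}u=\mu_{j+1}\big(w-\delta\lambda^{i-1,j+1}w\big),\qquad w=H_{j+1}u.$$
The norm is $O(1/k)$, because $\delta$ has norm $O(k)$. Suppose that
$u\equiv\delta u'$ modulo $J_j$. By (\ref{ehom}),
$$w\equiv g_{j+1}u'-\delta H_{j+1}u'\pmod{J_j}.$$
So $w$ is a boundary modulo $J_{j+1}$, and by induction
$w-\delta\lambda^{i-1,j+1}w$ has coefficients in $J_{j+1}$. It is therefore congruent
to $g_{j+1}\lambda^{i,j}u$ modulo $J_j$. Applying $\delta$ gives
$$g_{j+1}\,\delta\lambda^{i,j}u\equiv\delta w\equiv g_{j+1}u\pmod{J_j},$$
and $g_{j+1}$ can be cancelled. Finally, take $\lambda=\lambda^{i,0}$.
\end{proof}

The factor $1/k$ compensates for the loss of one derivative. Let $\partial u$ be the
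tuple of the first derivatives of $u$ with respect to $x_1,\dots,x_n$.

\begin{lem}\label{lmaj}
Let $(u_k)_{k\ge1}$ be tuples as above, with $\|u_1\|_1$ and $\|u_2\|_1$ finite. Suppose
that for all $k\ge3$ and $\frac12\le s<1$,
\begin{equation}\label{emaj}
\|u_k\|_s\le\frac Ck\|\partial u_{k-1}\|_s+C^k
+C\sum_{0<i<k}\big(\|u_i\|_s+C^i\big)\|u_{k-i}\|_s .
\end{equation}
Then $\|u_k\|_{1/2}$ grows at most geometrically.
\end{lem}

\begin{proof}
Put $a_k(s)=\epsilon M^kk^{-2}(1-s)^{-k}$, with $\epsilon=1/(42C)$. We show that
$\|u_k\|_s\le a_k(s)$ if $M$ is large. For large $M$ this holds for $k\le2$, and also
$C^k\le a_k/3$ for all $k$. Since
$$\sum_{0<i<k}\Big(\frac1i+\frac1{k-i}\Big)^2<7,$$
we have $\sum a_ia_{k-i}\le7\epsilon a_k$. By induction the last term of (\ref{emaj}) is
at most $a_k/3$. For the first term use Cauchy's inequality
$\|\partial u\|_s\le C'\|u\|_{s'}/(s'-s)$, with $s'-s=(1-s)/k$. As
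$a_{k-1}(s')\le3a_{k-1}(s)$, that term is at most $12CC'a_k/M$, which is at most
$a_k/3$ for large $M$.
\end{proof}

\subsection{Analytic integrability}

\begin{prop}\label{pconv}
Let $Q$ be a model with coefficients in $\widehat\OO$. Suppose that $\delta$ and $Q_1$
have holomorphic coefficients and that $S$ has codimension at least $3$. Then there is a
convergent model $Q'$ with the same $\delta$ and the same $Q_1$.
\end{prop}

\begin{proof}
Put $Q'_1=Q_1$. For $k\geq2$ we must solve
\begin{equation}\label{emc}
[\delta,Q'_k]=-\sum_{0<i<k}Q'_iQ'_{k-i}.
\end{equation}
We first observe that \emph{any} choice of solutions can be continued. Suppose that
$\delta+Q'_1+\dots+Q'_{k-1}$ agrees in weights $<k$ with a model $\widetilde Q$ over
$\widehat\OO$. Then $\widetilde Q_k$ is a formal solution of (\ref{emc}). If $Q'_k$ is
another solution, Corollary \ref{cconj} applies to $q=Q'_k-\widetilde Q_k$. It gives a
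model over $\widehat\OO$ that agrees with $\delta+Q_1'+\dots+Q'_k$ in weights $\le k$.

For $k=2$, equation (\ref{emc}) is a finite linear system with holomorphic coefficients.
By faithful flatness it has a holomorphic solution $Q'_2$. Choose $\rho$ as in Lemma
\ref{ldiv}, with $c=3$, so small that the coefficients of $Q_1'$ and $Q_2'$ have finite
norm for $s=1$.

Write $\beta_k=Q'_k(t)$ and $\gamma_k=Q'_k(\xi)$. These are tuples in $K^1_{k+1}$ and
$K^2_{k+1}$. For $k\ge3$, equation (\ref{emc}) reads
$$\delta\gamma_k=-\sum_{0<i<k}Q'_i(\gamma_{k-i}),\qquad
\delta\beta_k=-Q'_k(\alpha)-\sum_{0<i<k}Q'_i(\beta_{k-i}).$$
Here $Q'_k(\alpha)$ is an $\OO$-linear expression in $\gamma_k$, with coefficients
independent of $k$. The first right hand side is a formal boundary of degree $3$, and we
define $\gamma_k$ by applying $\lambda$ to it. Then $\gamma_k-\widetilde Q_k(\xi)$ is a
cocycle of degree $2$, hence a formal boundary by Lemma \ref{lkoszul}. So the second
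right hand side differs from $\delta\widetilde Q_k(t)$ by a formal boundary, and we
define $\beta_k$ by applying $\lambda$ to it.

Put $u_k=(\beta_k,\gamma_k)$. If $w$ has weight at most $k$, then
$\|Q'_iw\|_s\le k\|u_i\|_s\|w\|_s$ for $i\ge2$. For $i=1$ there is an additional term
$\|\partial w\|_s$. With the bound on $\lambda$ this gives (\ref{emaj}). By Lemma
\ref{lmaj}, the series $Q'(t)$ and $Q'(\xi)$ converge near $(x,0)$.
\end{proof}

\begin{thm}\label{tfrob}
A quasi-smooth derived foliation whose singular locus has codimension at least $3$ is
locally equivalent to $f^*\A$, for a holomorphic map $f$ to a manifold and a holomorphic
Lie algebroid $\A$ on that manifold.
\end{thm}

\begin{proof}
Take a model $Q$ near $x$ (Proposition \ref{pmodel}), and let $Q'$ be given by
Proposition \ref{pconv}. On a small polydisc the two models are conjugate, by Corollary
\ref{cconj}. Now apply Lemmas \ref{lpull} and \ref{lsplit} to $Q'$.
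\end{proof}

\begin{rmk}
In the rigid case we can take $e=0$. Only the equation for $\beta_k$ remains, and the
proof works in codimension $2$. This recovers \cite[Cor. 2.3.4]{tv}, without using
\cite{mal2}.
\end{rmk}

Let $T\subset T_X$ be a saturated involutive coherent subsheaf. Let $\A$ be a Lie
algebroid on $Y$ with generically injective anchor. We say that $T$ is \emph{induced} by
$f:X\to Y$ and $\A$ if, outside a subset of codimension at least $3$, the map $f$ is
transverse to $\A$ and the projection identifies $T_X\times_{f^*T_Y}f^*\A$ with $T$. (In
this fibre product $f^*\A$ denotes the pull-back of the vector bundle.) The definition
also makes sense for formal $f$ and $\A$, over $\operatorname{Spec}\widehat\OO$.

\begin{cor}\label{cclass}
The germ of $T$ at $x$ is induced by a holomorphic pair $(f,\A)$ in each of the following
cases.
\begin{enumerate}
\item The sheaf $T^\vee$ has projective dimension at most one, and is locally free outside
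a subset of codimension at least $4$.
\item The completion of $T$ at $x$ is induced by a formal pair.
\end{enumerate}
\end{cor}

\begin{proof}
Case (1) follows from Theorems \ref{texist} and \ref{tfrob}. The anchor of $\A$ is
generically injective, because transverse pull-back preserves isotropy algebras.

In case (2) the formal pair gives a model $Q$ over $\widehat\OO$. Its module $\widehat L$
is reflexive by Lemma \ref{lkoszul}, so it is the completion of $L=T^\vee$. Replace the
images of the $\xi_l$ in $\widehat L$ by convergent elements congruent to them modulo the
maximal ideal. This is achieved by an automorphism of $\widehat E$ fixing $\Omega^1$. The
kernel of $E\to L$ is free, because its completion is. So after a linear change of the
$t_j$ the derivation $\delta$ is holomorphic.

Generically, $d$ is the de Rham differential along the leaves of $T$. Hence
$d\xi_l\in\wedge^2\widehat L$ is a meromorphic section of the torsion free module
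$\wedge^2L$, and it lies in $\wedge^2L$ by faithful flatness. As in the proof of Theorem
\ref{texist}, we can lift $d$ to a holomorphic derivation of weight one that commutes with
$\delta$. By Corollary \ref{cconj} we may assume that this derivation is $Q_1$. We conclude
by Proposition \ref{pconv} and Lemma \ref{lsplit}.
\end{proof}

\subsection{Divergence in codimension two}

On $\C^2$, with $m=e=1$ and $\varphi\in\C[[t]]$, consider the model
$$Q(t)=d(xy),\qquad Q(\xi)=\varphi(t)\,dx\wedge dy .$$
It defines an algebraic quasi-smooth derived foliation $\F_\varphi$, singular only at the
origin.

\begin{prop}\label{pcounter}
If $\varphi$ diverges, then $\F_\varphi$ is not the pull-back of a holomorphic Lie
algebroid on any neighbourhood of the origin.
\end{prop}

\begin{proof}
Let $v=x\partial_x-y\partial_y$. If $w=\sum w_kt^k$ is a closed element of $B^0$, then
$v(w_0)=0$. So $w_0=g(xy)$ for a convergent series $g$. Since $w$ is determined by $w_0$, we
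get $w=g(xy-t)$.

Suppose that $\F_\varphi\simeq f^*\A$. By the splitting theorem we may assume that the
anchor of $\A$ vanishes at $f(0)$. The cofibre of the anchor of $\F_\varphi$ is
$\OO t\xrightarrow{0}\OO\xi$, and it is also the pull-back of $\Omega_Y^1\to\A^\vee$.
Comparing fibres at the origin shows that $\A$ has rank one. A generator of $\A^\vee$ is
therefore closed. On a small polydisc its image in $H^1(F^1B)$ is represented by a closed
element $u\xi+\eta$, where $u\in\OO[[t]]$ is a unit and $\eta\in\Omega^1[[t]]$. Thus
$$Qu=0,\qquad u\,\varphi(t)\,dx\wedge dy+Q\eta=0 .$$
In particular $u=g(xy-t)$, with $g$ convergent and $g(0)\ne0$.

By averaging we may assume that $\eta$ is invariant under the circle
$(x,y)\mapsto(zx,z^{-1}y)$. Then $\iota_vQ\eta=-Q\iota_v\eta$. Let $\Phi$ be a primitive of
$\varphi$. As $\iota_v(dx\wedge dy)=Q(t)$, contracting the second equation with $v$ shows
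that $u\Phi(t)-\iota_v\eta$ is closed. It therefore equals $g_1(xy-t)$ with $g_1$
convergent. At $x=y=0$ the field $v$ vanishes, and we find $g(-t)\Phi(t)=g_1(-t)$. So
$\varphi$ converges.
\end{proof}

\section{The Riemann-Hilbert correspondence}

\subsection{The correspondence}

Let $\A$ be a holomorphic Lie algebroid on $Y$, let $f:X\to Y$ be holomorphic, and put
$\F=f^*\A$. We write $f^{-1}\uRep(\A)$ for the inverse image of the stack $\uRep(\A)$ under
the continuous map $f$. Its stalk at $x$ is the category of germs of representations of $\A$
at $f(x)$.

\begin{thm}\label{trh}
If $\Sing(\F)$ has codimension at least $2$, the pull-back functor
$$f^{-1}\uRep(\A)\longrightarrow\uVect(\F)$$
is an equivalence of stacks on $X$.
\end{thm}

\begin{proof}
We compare stalks at a point $x$. By the classical Frobenius theorem, germs of
representations of $\A$ at $f(x)$ are equivalent to germs of representations of
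$T_X\times\A$ at $(x,f(x))$. Let $Q$ be the convergent model given by $T_X\times\A$. These
germs are the convergent solutions of $Q\theta+\theta^2=0$, and their morphisms are the
convergent horizontal matrices. By Proposition \ref{pmodel}, crystals have the same
description with series that are formal in $t$. Since $Q$ is convergent, on a small polydisc
we have $\|Q_iw\|_s\le kC^i\|w\|_s$ for $w$ of weight at most $k$, with an additional term
$\|\partial w\|_s$ when $i=1$.

\emph{Full faithfulness.} Passing to internal homs, we must show that a formal solution
$\sigma=\sum_{k\ge0}\sigma_k$ of $(Q+\theta)\sigma=0$ converges if $\theta$ does. In weight
$k$ the equation is
$$\delta\sigma_k=-\sum_{0<i\le k}(Q_i+\theta_i)\sigma_{k-i}.$$
As $\delta$ is injective on $K^0_k$, for $k\geq2$ the element $\sigma_k$ is the image of the
right hand side under $\lambda$. So the $\sigma_k$ satisfy (\ref{emaj}), and $\sigma$
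converges.

\emph{Essential surjectivity.} Let $\theta=\sum_{k\ge1}\theta_k$ be a formal solution. Put
$\theta'_k=\theta_k$ for $k\le2$, and for $k\ge3$ put
$$\theta'_k=\lambda(R_k),\qquad R_k=-\sum_{0<i<k}(Q_i+\theta'_i)\theta'_{k-i}.$$
Suppose that a gauge transform $\widetilde\theta$ of $\theta$ agrees with $\theta'$ in weights
$<k$. Then $R_k=\delta\widetilde\theta_k$ is a boundary of degree $2$, so
$\delta\theta'_k=R_k$ by Lemma \ref{ldiv}. By Lemma \ref{lkoszul},
$\theta'_k-\widetilde\theta_k=\delta\psi$ on the polydisc of radius $\rho$, for a matrix
$\psi$ over $K^0_k$. The gauge transform of $\widetilde\theta$ by $1+\psi$ agrees with
$\theta'$ in weights $\le k$. In the limit, $\theta'$ is gauge equivalent to $\theta$ on this
polydisc. The $\theta'_k$ satisfy (\ref{emaj}), so $\theta'$ converges.
\end{proof}

If $X$ is a smooth proper variety and $f$ is defined on all of $X^h$, then $\F$ and its
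crystals are algebraic by GAGA \cite[Prop. 2.2.2 and 3.2.1]{tv}. So the category of algebraic
vector bundle crystals is $\Gamma(X^h,f^{-1}\uRep(\A))$.

In codimension three the crystals are themselves classical objects.

\begin{cor}\label{crh}
Let $\F$ be quasi-smooth, with singular locus $S$ of codimension at least $3$. Then
$\Vect(\F)$ is the category of vector bundles on $X$ with a flat connection along the Lie
algebroid $\F|_{X-S}$. Near each point, its stalk is the category of germs of representations
of the Lie algebroid $\A$ of Theorem \ref{tfrob}.
\end{cor}

\begin{proof}
Only the first assertion remains, and it is local. A connection matrix has entries in the
reflexive sheaf $L$, so it extends across $S$ and lifts to a matrix $\theta_1$ over $E$. The
obstruction to solving $Q\theta+\theta^2=0$ in weight $k$ has entries in $H^2(K_k)$. For $k=2$
it is the curvature, which vanishes because $\wedge^2L$ is torsion free. For $k\ge3$ the group
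is zero. In the same way, a matrix $\sigma_0$ that is horizontal outside $S$ extends to a
horizontal $\sigma$, because $H^1(K_1)=L$ is torsion free and $H^1(K_k)=0$ for $k\ge2$. The
extension is unique, because $H^0(K_k)=0$ for $k\geq1$.
\end{proof}

\subsection{Examples}

\subsubsection{Logarithmic connections} Let $D\subset Y$ be a free divisor and
$\A=T_Y(-\log D)$. Suppose that $f$ is transverse to $\A$ outside codimension two. By Theorem
\ref{trh}, every vector bundle crystal on $f^*\A$ is locally the pull-back of a unique germ of
logarithmic connection on $(Y,D)$. There is no condition on the residues, and $f^{-1}(D)$ need
not be free.

\subsubsection{Semisimple isotropy} Let a semisimple Lie algebra $\mathfrak g$ act linearly on a
vector space $Y$, and let $\A$ be the action algebroid. Let $f$ be transverse outside
codimension two, with $f(x)=0$. On a germ of representation at $0$, the action of a compact form
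of $\mathfrak g$ integrates to its simply connected group, over a small invariant ball.
Averaging a trivialization shows that the germ is $\OO_Y\otimes M$ for a $\mathfrak g$-module
$M$. So the isomorphism classes of vector bundle crystals at $x$ are those of finite dimensional
$\mathfrak g$-modules. A nilpotent crystal corresponds to a trivial module, so the others are not
covered by \cite[Thm. 4.2.1]{tv}.

\section{An application to foliations on projective space}

\subsection{Stability of pull-backs}

A foliation of codimension $q$ on $\PP^n$ is given by a homogeneous polynomial $q$-form $\omega$
on $V=\C^{n+1}$. This form is killed by the Euler field $R$, vanishes in codimension at least two,
and is locally decomposable and integrable away from its zeros. Let $T_\omega\subset T_V$ be its
kernel. The foliations of given codimension and degree form a quasi-projective variety $\Sigma$.

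Let $W$ be a positively graded vector space. A \emph{split foliation} on the weighted projective
space $\PP(W)$ is a saturated involutive graded submodule $\A\subset T_W$ that is free and contains
the Euler field of $W$. We say that $\omega$ is a \emph{transverse pull-back} of $\A$ if $T_\omega$
is induced by $\A$ and a $\mathbb G_m$-equivariant polynomial map $V\to W$ that is transverse to $\A$
outside a subset of codimension at least $4$.

\begin{thm}\label{tstab}
Suppose that $\omega$ is a transverse pull-back of a split foliation $\A$ on $\PP(W)$, and that
$d\omega$ vanishes in codimension at least $3$. Then every $\omega'$ in a Zariski neighbourhood of
$\omega$ in $\Sigma$ is a transverse pull-back of a split foliation $\A'$ on $\PP(W)$, with
$\A'\simeq\A$ as graded modules.
\end{thm}

\begin{proof}
Let $P\to E$ be the cotangent complex of the model of $f^*\A$. It is graded, and the $t_j$ have the
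degrees of the coordinates on $W$. By Lemma \ref{lkoszul} its cokernel is $L_0=T_\omega^\vee$. Consider
the following property of $\omega'\in\Sigma$.
\begin{itemize}
\item[$(*)$] There is a graded exact sequence $0\to P\to E\to T_{\omega'}^\vee\to0$ that extends the
natural map $\Omega^1_V\to T_{\omega'}^\vee$, and whose first map drops rank in codimension at least $4$.
\end{itemize}
The first map has entries of fixed degrees, so $(*)$ is a constructible condition.

\emph{Step 1: $(*)$ holds near $\omega$.} It suffices to check this at the generic point of each smooth
pointed curve mapping to $(\Sigma,\omega)$. Let $\omega_s$ be the family over the local ring of the curve,
with uniformizer $s$. The relative form $d\omega_s$ is decomposable, and $\iota_Rd\omega_s$ is a non-zero
constant multiple of $\omega_s$. So on the open set $U$ where $d\omega_s\ne0$, the relative tangent sheaf is
the vector bundle $\OO R\oplus\ker d\omega_s$, compatibly with restriction to the fibres. Let $L$ be the
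reflexive extension of its dual. We have an injection $L/sL\to L_0$, which is an isomorphism on $U$.

We show that it is surjective, by a standard depth argument (compare \cite{ko}). If not, localize at a minimal
prime $\mathfrak p$ of the support of the cokernel. This prime has height at least $3$ in $V$. The module $L_0$
is free in height $3$ and has projective dimension at most one, so its depth at $\mathfrak p$ is at least $3$.
Hence $H^1_{\mathfrak p}(L/sL)\ne0$ and $H^2_{\mathfrak p}(L/sL)=0$, and we get an exact sequence
$$0\to H^1_{\mathfrak p}(L/sL)\to H^2_{\mathfrak p}(L)\xrightarrow{\ s\ }H^2_{\mathfrak p}(L)\to0 .$$
By local duality $H^2_{\mathfrak p}(L)$ has finite length, because $L$ is reflexive. This is a contradiction.

Thus $L/sL=L_0$. By the graded Nakayama lemma the resolution of $L_0$ lifts to a graded resolution of $L$,
compatible with the anchor. The locus where the first map drops rank is a family of cones, so its codimension
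is at least $4$ on the generic fibre. This proves $(*)$ there.

\emph{Step 2: $(*)$ implies the conclusion.} Run the proof of Theorem \ref{texist} over the polynomial ring,
making homogeneous choices. It gives a graded model of $T_{\omega'}$. By Lemma \ref{lsplit} this model is
polynomial, and comes from an equivariant polynomial map $f':V\to W$ and a graded Lie algebroid $\A'$ on $W$.
The dual of $\A'$ is free on the $\xi_l$, so $\A'\simeq\A$ as graded modules.

The anchor of $\A'$ is injective at $f'(v)$ whenever $f'$ is transverse at $v$ and $\omega'(v)\ne0$. If it dropped
rank along a hypersurface, that hypersurface would be a cone. Its inverse image would then have codimension at most
one in $V$, which is impossible. So $\A'$ is a saturated submodule of $T_W$. Finally, the Euler field of $W$
normalizes $\A'$, so the set of regular points where it is tangent to $\A'$ is a union of leaves. This set contains
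the images of the general points of $V$, since $R\in T_{\omega'}$. By transversality it has non-empty interior. Hence
the Euler field belongs to $\A'$.
\end{proof}

\begin{ex}
Let $\A$ be a foliation by curves on $\PP^{q+1}$ whose singularities are isolated and have non-zero trace. Let
$f:\PP^n\dashrightarrow\PP^{q+1}$ be given by general forms of the same degree. By Bertini's theorem for $1$-jets,
$f$ is transverse outside codimension $n-q+1$. Away from that locus, $d\omega$ vanishes only on the base locus of $f$,
which has codimension $q+2$. So the theorem applies when $n\ge q+3$. These are the pull-back families of \cite{cle,cl}.
The theorem treats in the same way split foliations of higher rank and weighted targets.
\end{ex}

\end{document}
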